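# Exponential tails of the mass distribution in an ejection model for heavy particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice model introduced by Bec and Chétrite for the ejection of heavy particles from turbulent eddies. The stationary distribution of the mass $m$ in a cell was predicted to decay as $\exp(-Cm\log m)$. We prove that the decay is only exponential, in every dimension. In one dimension we determine the rate exactly: it is the inverse of the integrated covariance of the mass, which we compute in closed form. For a small ejection rate $\gamma$, the decay rate is of order $\gamma^{-2}$ in one dimension and of order $\gamma^{-1}$ in all higher dimensions. In one dimension we also prove that the $m\log m$ law holds in a transient regime, and that the predicted power law at small masses is exact for $\gamma<2/3$.

## 1. Introduction

Droplets and dust grains suspended in a turbulent gas are centrifuged out of vortices and gather in clusters [1, 2]. Collisions are most frequent in the densest regions, so it matters how fast the probability of a high concentration decays.

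Bec and Chétrite [3] isolated the centrifugal mechanism in a lattice model. At each time step every cell is rotating with probability $p$, and a rotating cell expels up to a fraction $\gamma$ of its mass into its non-rotating neighbors. They derived a power law for the left tail of the stationary mass distribution by neglecting inflow terms. For the right tail they estimated the probability of sweeping mass from cell to cell, and predicted the form $\exp(-Cm\log m)$ in one and two dimensions. This agreed with their simulations, which reached about ten times the mean mass. A continuous variant with correlated ejection rates was later studied in [4]. To our knowledge the lattice prediction has been neither proved nor corrected.

More is known for related models. The stationary masses are independent gamma variables in special cases of the $q$-model of bead packs [5] and for the random walk in a beta environment [6, 7]. For mass transport models without such a product structure, an assumed additivity property leads to a gamma law for the mass of a *large* subsystem, with a parameter fixed by the two-point correlations [8, 9]. For the Kipnis–Marchioro–Presutti process, whose equilibrium is a product measure, hydrodynamic large deviations were derived in [10]. Heydecker [11] showed that they allow energy to concentrate on singular sets and, in dimension two or more, to jump. None of these results determines the tail of a *single* cell in a correlated steady state.

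We determine that tail here. In one dimension we prove that the probability of a mass larger than $x$ is $\exp[-x/\chi+o(x)]$, where $\chi$ is the integrated covariance. In higher dimensions we prove exponential upper and lower bounds, whose rates have the same order as $\gamma\to0$. The $m\log m$ law is therefore false in the steady state.

Section 2 explains the mechanism heuristically. Section 3 defines the model and states the results. Section 4 gives bounds valid in all dimensions and treats the left tail. Section 5 deals with the right tail in dimensions two and higher. Sections 6 and 7 concern correlations and finite times in one dimension. They are used in sections 8 and 9 to obtain the exact rate. Section 10 contains concluding remarks.

## 2. Concentration of mass by a slow compression

The argument of this section is only a guide and is not used in the proofs.

Sweeping a mass $x$ into one cell as in [3] requires emptying about $x$ cells, each up to a relative leak $1/x$. Each cell takes a time of order $\log x$. The cost, meaning minus the logarithm of the probability, is thus of order $x\log x$.

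One can instead bias the eddies weakly over a large region. A drift $v$ maintained for a time $t$ in a region of size $L$ costs about $v^2L^dt$. To halve the size of the region against diffusion one needs $v\sim1/L$ and $t\sim L^2$. This costs $L^d$, which is the order of the mass that is moved. Repeating the operation at the scales $L/2,L/4,\dots$ gives a geometric series, so the total cost is of order $x$.

Macroscopic fluctuation theory [10, 12] suggests that the best slow compression is the time reversal of diffusion. We follow this idea in section 9. The harder point is to prove that no strategy acting at the scale of the cells does better. This is done in section 8 by an argument specific to one dimension.

## 3. The model and its steady state

Fix $0<p<1$ and $0<\gamma<1$, and set $q=1-p$, $a=\gamma/2d$ and $D=apq$. The variables $\Omega_j(n)$, for $j\in\mathbb Z^d$ and $n\in\mathbb Z$, are independent and equal to 1 with probability $p$ and to 0 otherwise. The masses evolve according to

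$$m_j(n+1)=\sum_i m_i(n)P_n(i,j),\qquad P_n(i,j)=a\,\Omega_i(n)\,[1-\Omega_j(n)]\quad\text{for neighbors } i,j. \tag{1}$$

The other off-diagonal entries of $P_n$ vanish and its rows sum to one. Initially all masses equal 1. Angular brackets denote averages, and $\|Z\|_k=\langle|Z|^k\rangle^{1/k}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

For $f$ with finite support, write $\|f\|^2=\sum_jf_j^2$, and let $\mathcal E(f)$ be the sum of $(f_i-f_j)^2$ over bonds. With $P$ distributed as $P_n$ and $\Delta$ the lattice Laplacian, define

$$X(f)=\sum_j(Pf-f)_j=a\sum_j(\Omega_j-p)\,\Delta f_j,\qquad \Gamma(f)=\sum_j\big[P(f^2)-(Pf)^2\big]_j. \tag{2}$$

The second form of $X$ holds because the terms $\Omega_i\Omega_j$ cancel on each bond. Thus $X$ is centered. Using also $P(j,j)\ge1-\gamma$, we have

$$\langle X^2\rangle\le C\mathcal E(f),\qquad \|f\|^2-\langle\|Pf\|^2\rangle=\langle\Gamma\rangle\ge2D(1-\gamma)\,\mathcal E(f). \tag{3}$$

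The steady state is obtained by the usual backward construction for walks in space-time random environments [13]. For a finite nonempty set $A$, let

$$h_0=\mathbf 1_A,\qquad h_n=P_{-n}h_{n-1},\qquad M_n=\sum_jh_n(j). \tag{4}$$

Then $0\le h_n\le1$, and $M_n$ is the mass in $A$ at time 0 when the system starts at time $-n$. By (2) and (3), $M_n$ is a martingale with $\sum_{t\ge n}\langle(M_{t+1}-M_t)^2\rangle\le C\langle\|h_n\|^2\rangle$. It converges almost surely and in mean square. The limits define the stationary field $m_j$, and we write $m_A=\sum_{j\in A}m_j$.

This field is also the large-volume limit of the periodic steady states considered in [3]. Indeed, the same martingale bound holds on a torus, and $h_n$ is unchanged if the torus is large enough. It then suffices that $\langle\|h_n\|^2\rangle\to0$. This holds because (3) gives $\mathcal E(h_n)\to0$ almost surely, which forces $\max h_n\to0$ since $M_n$ is bounded, while $\|h_n\|^2\le M_n\max h_n$.

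**Our main result is that, for $d=1$, all $p,\gamma\in(0,1)$ and every finite nonempty $A$,**

$$\boxed{\ \lim_{x\to\infty}\frac1x\log\mathbb P(m_A>x)=-\frac1\chi,\qquad \chi=\sum_j\big(\langle m_0m_j\rangle-1\big).\ } \tag{5}$$

With $\sigma=1+\sqrt{1-\gamma pq}$ and $z=2/\sigma-1$, the rate is

$$\frac1\chi=\frac{(2-\gamma p)(4-\gamma pz-\gamma q\sigma)}{\gamma^2p\,(\sigma+q-pz)}-q. \tag{6}$$

It is equivalent to $8/[\gamma^2p(3-p)]$ as $\gamma\to0$.

For $d\ge2$ we prove that

$$-\frac{C_{d,p}}{\gamma}\le\liminf_{x\to\infty}\frac1x\log\mathbb P(m_A>x)\le\limsup_{x\to\infty}\frac1x\log\mathbb P(m_A>x)\le-c_\gamma, \tag{7}$$

where $C_{d,p}$ depends only on $d$ and $p$, and

$$c_\gamma=\frac{\log2}{|\log(1-\gamma)|}\ge\frac1{2\gamma}\quad\text{for }\gamma\le\tfrac12,\qquad c_\gamma=\frac{1-\gamma}{\gamma}\quad\text{for }\gamma\ge\tfrac12. \tag{8}$$

Two further results hold for $d=1$. For every $\varepsilon>0$ there are constants $c,C$ such that, at all large times $n$,

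$$e^{-Cx\log x}\le\mathbb P\big(m_0(n)>x\big)\le e^{-cx\log x}\qquad\text{for } n^{1/2+\varepsilon}\le x\le n^{1-\varepsilon}. \tag{9}$$

For $\gamma<2/3$ and $0<x\le1$,

$$c\,x^\theta\le\mathbb P(m_0\le x)\le C\,x^\theta,\qquad\text{where}\quad \frac{2p}{(1-\gamma/2)^\theta}+\frac q{(1-\gamma)^\theta}=3. \tag{10}$$

The equation for $\theta$ is the one obtained in [3], where $\theta$ is written $\alpha+1$.

## 4. Bounds on the distribution of mass

We first compare the masses with independent gamma variables, in any dimension. Let $u$ be a positive function equal to 1 outside a finite set. The ratio $(Pu)_i/u_i$ is the arithmetic mean, over the $2d$ neighbors $j$ of $i$, of

$$w_{ij}=1+\gamma\,\Omega_i(1-\Omega_j)(u_j/u_i-1).$$

It is therefore at least their geometric mean. The bonds of $\mathbb Z^d$ split into $2d$ families of disjoint bonds, and the products $w_{ij}w_{ji}$ are independent within each family. Hölder's inequality gives, for $s>0$,

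$$\Big\langle\prod_i\Big(\frac{(Pu)_i}{u_i}\Big)^{-s}\Big\rangle\le\prod_{\text{bonds}}\big\{1+pq\,[G_s(u_j/u_i)-2]\big\}^{1/2d}, \tag{11}$$

where $G_s(t)=(1-\gamma+\gamma t)^{-s}+(1-\gamma+\gamma/t)^{-s}$.

We claim that $G_s\le2$ for $s=c_\gamma$. By symmetry it suffices to take $t=e^y\ge1$. The derivative $G_s'(t)$ has the sign of

$$\psi(y)=\log\frac{1-\gamma+\gamma e^y}{1-\gamma+\gamma e^{-y}}-\frac{2y}{s+1}.$$

Here $\psi(0)=0$ and

$$\psi'(y)=1+\frac{2\gamma-1}{1+2\gamma(1-\gamma)(\cosh y-1)}-\frac2{s+1}.$$

If $\gamma\ge1/2$, then $2/(s+1)=2\gamma$, so $\psi'\le0$ and $G_s\le G_s(1)=2$. If $\gamma\le1/2$, then $\psi$ is convex, so its sign can only change from negative to positive. In that case $G_s\le\max\{G_s(1),G_s(\infty)\}=2$.

Now take $u=1-\lambda h_n/c_\gamma$ with $\lambda<c_\gamma$. By (11), $\prod_ju_j^{-c_\gamma}$ is a supermartingale, and it dominates $e^{\lambda M_n}$. Fatou's lemma yields

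$$\langle e^{\lambda m_A}\rangle\le(1-\lambda/c_\gamma)^{-c_\gamma|A|}\qquad\text{for all real }\lambda<c_\gamma. \tag{12}$$

This proves the upper bound in (7).

We shall also need to control the total dissipation $\mathcal G=\sum_{n\ge0}\mathcal E(h_n)$. Take $s=c_\gamma/2$, and let $G^+$ and $G^-$ be the two terms of $G_s$. Then $G_s^2=2G_{2s}-(G^+-G^-)^2$, so $G_s(t)\le2-c(t-1)^2$ for $1/2\le t\le2$. With $u=1-h_n/2$, inequality (11) shows that

$$\exp\Big[c_0\sum_{t<n}\mathcal E(h_t)\Big]\prod_j\big(1-h_n(j)/2\big)^{-s}$$

is a supermartingale for some $c_0>0$. Hence

$$\langle e^{c_0\mathcal G}\rangle<\infty. \tag{13}$$

The left tail (10) follows from (12). Let $d=1$ and $F(x)=\mathbb P(m_0\le x)$. Conditioning on the last values of $(\Omega_{-1},\Omega_0,\Omega_1)$, as in [3], gives

$$3F(x)=2p\,F\Big(\frac x{1-\gamma/2}\Big)+q\,F\Big(\frac x{1-\gamma}\Big)+R(x),$$

where $R\ge0$ collects the cases in which the cell receives mass. In these cases the new mass is at least $a$ times the previous mass of two adjacent cells. Applying (12) with $|A|=2$ and $\lambda=-1/x$ gives $R(x)\le Cx^{2c_\gamma}$.

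For $\gamma<2/3$ we have $\theta<2c_\gamma$, because $(1-\gamma)^{-2c_\gamma}>3$ and $(1-\gamma/2)^{-2c_\gamma}>3/2$. Indeed, for $\gamma\le1/2$ the first quantity equals 4 and the second is at least $e^{1/2}$. For $1/2\le\gamma<2/3$ we have $2c_\gamma>1$, and Bernoulli's inequality shows that they exceed $3$ and $1+2(1-\gamma)/(2-\gamma)>3/2$.

The function $f(t)=e^{\theta t}F(e^{-t})$ thus satisfies

$$f(t)=\varpi f(t-t_1)+(1-\varpi)f(t-t_2)+\tilde R(t),\qquad 0\le\tilde R(t)\le Ce^{-(2c_\gamma-\theta)t}.$$

Here $t_1=|\log(1-\gamma/2)|$, $t_2=|\log(1-\gamma)|$ and $\varpi=\frac23p\,e^{\theta t_1}\in(0,1)$. Iterate this relation until the argument enters $[-t_2,0)$. On that interval $e^{-\theta t_2}F(1)\le f\le1$, and $F(1)>0$ since $\langle m_0\rangle=1$. Along each sequence of steps, the remainders are nonnegative and bounded by a convergent geometric series. So $f$ stays between two positive constants, which is (10).

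## 5. Right tail in two and higher dimensions

For $d\ge2$ the lower bound in (7) follows from an explicit merging procedure, built from two operations.

A pile of mass is *held* in a cell by imposing $\Omega=0$ there. It is *moved* from $i$ to a neighbor $j$ by imposing $\Omega_j=0$, and $\Omega=1$ at $i$ and at the other neighbors of $i$. If a move lasts $n$ steps, a fraction $(1-a)^n$ is left behind. Either operation prescribes at most $2d+1$ variables per step.

Start in the steady state, and take as piles the masses on $4\mathbb Z^d\cap[0,2^K)^d$. By the Paley–Zygmund inequality, their sum exceeds $\frac12 2^{d(K-2)}$ with probability at least $1/(4\langle m_0^2\rangle)$.

At stage $k=2,\dots,K-1$ the piles sit on $2^k\mathbb Z^d$. We treat the $d$ directions in turn. The piles whose coordinate in the current direction is an odd multiple of $2^k$ make $2^k$ moves in the negative direction, and the others are held. The prescriptions never conflict, because the piles travel on lines at least four cells apart and each moving pile approaches only the held pile with which it merges. At the end of the stage the piles sit on $2^{k+1}\mathbb Z^d$.

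Let each move of stage $k$ last $\lceil2k/a\rceil$ steps. The fraction of the initial mass that reaches the origin is then at least

$$\vartheta=\prod_{k\ge2}(1-e^{-2k})^{d2^k}>0.$$

The number of prescribed variables is at most

$$\sum_{k\ge2}(2d+1)\,2^{d(K-k)}\,d\,2^k\lceil2k/a\rceil\le C_d\,2^{dK}/\gamma,$$

where the series converges because $d\ge2$. These variables are independent of the initial masses. By stationarity,

$$\mathbb P\big(m_0\ge\tfrac12\vartheta\,2^{d(K-2)}\big)\ge\frac{\min(p,q)^{C_d2^{dK}/\gamma}}{4\langle m_0^2\rangle}.$$

Choosing the smallest $K$ for which the threshold exceeds $x$ completes the proof of (7).

## 6. Correlations of mass in one dimension

From now on $d=1$, so that $a=\gamma/2<1/2$ and $D<1/8$. The two-point equations close, as they do in other linear transport models [9].

Set $r_j=P(j,j+1)$ and $l_j=P(j,j-1)$. The flux from $j$ to $j+1$ is

$$\mu_j=D(m_j-m_{j+1})+\tilde\mu_j,\qquad \tilde\mu_j=(r_j-D)m_j-(l_{j+1}-D)m_{j+1}.$$

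Given the past, the $\tilde\mu_j$ are centered, and they are uncorrelated at distance two or more. The products $r_jl_{j+1}$, $r_jr_{j+1}$ and $l_jl_{j+1}$ vanish, while $\langle l_jr_j\rangle=a^2pq^2$ and $\langle r_jl_{j+2}\rangle=a^2p^2q$. With $\pi_k=\langle m_0m_k\rangle$ this gives

$$\langle\tilde\mu_0^2\rangle=2aD[(1-pq)\pi_0+pq\,\pi_1],\qquad \langle\tilde\mu_0\tilde\mu_1\rangle=-D\nu,\qquad \sum_j\langle\tilde\mu_0\tilde\mu_j\rangle=2D\chi, \tag{14}$$

where

$$\nu=a(q^2\pi_0+2pq\,\pi_1+p^2\pi_2),\qquad \chi=ap(\pi_0-q\pi_1-p\pi_2). \tag{15}$$

We check below that this $\chi$ is the one in (5). The same formulas hold at time $n$, with quantities $\nu_n\to\nu$ and $\chi_n\to\chi$.

Let $S_n(\omega)$ be the Fourier transform of the covariance at time $n$, and let $\kappa=2-2\cos\omega$. Then $S_0=0$ and

$$S_{n+1}=(1-D\kappa)^2S_n+D\kappa\,(2\chi_n+\nu_n\kappa).$$

For $\kappa\ne0$, $S_n$ converges boundedly to the stationary spectrum

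$$S(\omega)=\frac{2\chi+\nu\kappa}{2-D\kappa}=\chi+\kappa\,\frac{\nu+D\chi}{2-D\kappa}. \tag{16}$$

In particular $\chi=S(0)\ge0$ is the integrated covariance.

In terms of $v_k=\pi_k-1$, equation (16) reads $2v+D\Delta v=2\chi\delta_0-\nu\Delta\delta_0$. The equations at $k\ge2$ give $v_k=-b(-z)^{k-1}$ for $k\ge1$. Here $b$ is a constant and $z$ is the root in $(0,1)$ of $D(1+z)^2=2z$, which is the $z$ of (6).

The equation at $k=1$, together with the expression of $\nu$, gives $b(2-apz)=a(1+qv_0)$. Summing over $k$ gives $v_0=\chi+\sigma b$. Combining these relations with the expression of $\chi$ in (15), we obtain

$$(2-apz-aq\sigma)\,b=a(1+q\chi),\qquad (1-ap)\,\chi=ap\,(\sigma+q-pz)\,b.$$

Hence $b>0$ and $\chi>0$. Eliminating $b$ proves (6).

We record one more consequence. Write the stationary variance of $\sum_jf_jm_j$ as $\chi\|f\|^2+W(f)$. By (16), the quadratic form $W$ satisfies $0\le W(f)\le C\mathcal E(f)$. By stationarity, $\sum_jf_jm_j$ has the same law as $\sum_j(Pf)_jm_j$ with $P$ independent of $m$. Computing the variance by conditioning on $P$ and using (3), we get

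$$\langle W(Pf)\rangle-W(f)=\chi\langle\Gamma(f)\rangle-\langle X(f)^2\rangle. \tag{17}$$

## 7. Distribution of mass at finite times

We now show that transport faster than diffusion carries an extra logarithmic cost. This will give (9), and it is also the main input of section 8.

Let $g_j=h(j+1)-h(j)$. When $h$ is replaced by $Ph$, the gradient becomes

$$g_j'=(1-r_j-l_{j+1})\,g_j+r_{j+1}\,g_{j+1}+l_j\,g_{j-1}.$$

This is the evolution of the law of a walker $Y_t$ which, from $j$, makes the step $\xi_j=\Omega_{j+1}-\Omega_j$ with probability $a$ and otherwise stays. Consequently $|g|_1=\sum_j|g_j|$ cannot increase. If $A$ is an interval, $|g|_1\le2$ at all times.

Let $\mathrm P_j$ and $\mathrm E_j$ refer to the walker started at $j$, with the $\Omega$'s fixed. For a stretch of $T$ steps starting at time $n$, with $g$ the gradient of $h_n$, put

$$Z_T(j)=\max_{t\le T}\mathrm E_j|Y_t-j|,\qquad \zeta=\sum_j|g_j|\,Z_T(j).$$

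Since $h_{n+t}(i)=\sum_jg_j\,\mathrm P_j(Y_t<i)$, we have

$$\sum_i|h_{n+T}(i)-h_n(i)|\le\zeta. \tag{18}$$

We claim that if $|g|_1\le2$, then, conditionally on the first $n$ steps,

$$\|\zeta\|_k\le\frac{60\,k}{\log(1+k/\sqrt T)}\qquad\text{for all integers }k\ge\sqrt T. \tag{19}$$

To prove this, release from the origin $k$ walkers that are independent given the $\Omega$'s. Let $k_j$ be the number of walkers at $j$, and define

$$u_j=\sqrt T+\sum_{i\le j}k_i,\qquad \Psi=\prod_j(u_j^0/u_j)^{1/2},$$

where $u^0$ is the initial value of $u$. This weight is suggested by the Bethe ansatz bound states of the beta model [7].

In one step, a number $b_j$ of the walkers at $j$ make the step $\xi_j$. The $b_j$ are binomial with parameters $(k_j,a)$, and are independent of each other and of $\xi$. The new value of $u_j$ is

$$u_j'=u_j-b_j\mathbf 1\{\xi_j=1\}+b_{j+1}\mathbf 1\{\xi_{j+1}=-1\}.$$

Since $1-s+t\ge(1-s)(1+t)$ for $s,t\ge0$, we get $\Psi'/\Psi\le\prod_jU_j^{1/2}$, where

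$$U_j=\frac{u_j}{u_j-b_j}\ \text{ if }\xi_j=1,\qquad U_j=\frac{u_{j-1}}{u_{j-1}+b_j}\ \text{ if }\xi_j=-1,\qquad U_j=1\ \text{ if }\xi_j=0.$$

Consider an occupied site, and write $u=u_{j-1}\ge1$ and $N=k_j$. Let $b'$ be binomial with parameters $(N-1,a)$, and let $b''=N-1-b'$. Because $a\le1/2$, $b''$ is stochastically larger than $b'$. Therefore

$$\begin{aligned}\langle U_j\rangle-1&=pq\Big\langle\frac{b_j}{u+N-b_j}-\frac{b_j}{u+b_j}\Big\rangle\\&=DN\Big\langle\frac1{u+b''}-\frac1{u+1+b'}\Big\rangle\le DN\Big\langle\frac1{(u+b'')(u+1+b'')}\Big\rangle.\end{aligned}$$

The last average is at most $u^{-2}$. It is also at most

$$\Big\langle\frac1{(1+b'')(2+b'')}\Big\rangle\le\frac1{(1-a)^2N(N+1)}\le\frac4{N^2}.$$

Hence it is at most $9/(u+N)^2$, and $\langle U_j\rangle-1\le2(1/u_{j-1}-1/u_j)$.

The $U_j$ with $j$ even are independent, and so are those with $j$ odd. By the Cauchy–Schwarz inequality and a telescoping sum, the conditional mean of $\Psi'/\Psi$ is at most $\prod_j\langle U_j\rangle^{1/2}\le e^{1/\sqrt T}$. Thus $\langle\Psi\rangle\le e^k$ at all times $t\le T$.

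If all walkers are at or beyond $y\ge1$, then $\Psi\ge(1+k/\sqrt T)^{y/2}$. It follows that

$$\|\mathrm P_0(Y_t\ge y)\|_k\le e\,(1+k/\sqrt T)^{-y/2k}.$$

Summing over $y$ and using reflection symmetry gives $\|\mathrm E_0|Y_t|\,\|_k\le4ek/\log(1+k/\sqrt T)$. Taking the maximum over $t$ costs a factor $T^{1/k}\le e$. Since $4e^2<30$, Minkowski's inequality gives (19).

For the upper bound in (9), take $A=\{0\}$ and apply (18) to the first $n$ steps, so that $M_n\le1+\zeta$. Choose $k=\lfloor\varepsilon x\log x/200\rfloor$. For large $n$ we have $\log(1+k/\sqrt n)\ge\varepsilon\log x$, and (19) gives $\|\zeta\|_k\le0.3\,x\le(x-1)/e$. Markov's inequality then gives $\mathbb P(M_n>x)\le e^{-k}$.

The lower bound uses the sweeping procedure of [3]. Consider the cells $1,\dots,N$. For $i=1,\dots,N-1$ in turn, impose $(\Omega_{i-1},\Omega_i,\Omega_{i+1})=(1,1,0)$ and $\Omega_N=0$ during $\lceil2a^{-1}\log N\rceil$ steps. During stage $i$ no mass leaves $[i,N]$, and at most a fraction $N^{-2}$ of it stays in cell $i$. We conclude:

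$$\begin{gathered}\text{with probability at least } e^{-CN\log N},\text{ a fraction at least } 1-1/N\text{ of the mass}\\ \text{of }N\text{ consecutive cells is brought into the last one within } CN\log N\text{ steps.}\end{gathered} \tag{20}$$

Apply this to the last steps before time $n$, with $N=\lceil4x\rceil$. By the Paley–Zygmund inequality, the interval holds a mass of at least $N/2$ before the sweep with probability at least $1/(4\pi_0)$. This completes the proof of (9).

## 8. Upper bound on the stationary tail

We may assume that $A$ is an interval. We construct a functional of $h_n$ whose exponential is a supermartingale as long as $h_n$ is smooth. We then show that the times at which $h_n$ has a steep gradient contribute little.

Fix $0<\lambda<1/\chi$ and $\chi'\in(\chi,1/\lambda)$. For $0\le h\le1$ define

$$\phi(h)=-\frac1{\chi'}\log(1-\chi'\lambda h),\qquad \Phi(h)=\sum_j\phi(h(j))+\frac12W(\phi\circ h).$$

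Then $\Phi(h_n)\ge\lambda M_n$. We first show that there is $\delta\in(0,1)$ such that

$$\big\langle e^{\Phi(Ph)-\Phi(h)}\big\rangle\le1\qquad\text{whenever }\mathcal E(h)\le2\delta. \tag{21}$$

Let $f=\phi\circ h$ and $\mathcal E=\mathcal E(f)\le C\mathcal E(h)$. Since $e^{-\chi'f}$ is affine in $h$, the new value of $f$ is $f'=-\chi'^{-1}\log Pe^{-\chi'f}$. Expanding to second order at each site gives

$$\sum_j(f'-f)_j=X(f)-\frac{\chi'}2\Gamma(f)+O(\mathcal E^{3/2}),\qquad \|f'-Pf\|=O(\mathcal E).$$

Since $\mathcal E(Pf)\le C\mathcal E$, the second estimate gives $W(f')=W(Pf)+O(\mathcal E^{3/2})$. Hence $\Phi(Ph)-\Phi(h)=X+X'$ with $|X'|\le C\mathcal E$. By (17),

$$\langle X'\rangle=-\frac{\chi'-\chi}2\langle\Gamma\rangle-\frac12\langle X^2\rangle+O(\mathcal E^{3/2}).$$

By (2) and Hoeffding's inequality, $X$ is sub-Gaussian at the scale $\mathcal E^{1/2}$. Therefore

$$\langle e^{X+X'}\rangle=1+\langle X'\rangle+\frac12\langle X^2\rangle+O(\mathcal E^{3/2})=1-\frac{\chi'-\chi}2\langle\Gamma\rangle+O(\mathcal E^{3/2}).$$

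The lower bound on $\langle\Gamma\rangle$ in (3) now proves (21).

Call a time $n$ *steep* if the gradient of $h_n$ has $|g_j|>\delta$ for some $j$. At other times $\mathcal E(h_n)\le2\delta$, so (21) applies. Given an integer $T$, let $\tau_1$ be the first steep time and $\tau_{i+1}$ the first steep time not earlier than $\tau_i+T$. The intervals $[\tau_i,\tau_i+T)$ are called *blocks*. There are at most $\mathcal G/\delta^2$ of them.

Consider the running sum of the increments $\Phi(h_{n+1})-\Phi(h_n)$ over the times $n$ outside blocks. Whether $n$ lies in a block is known at time $n$, so by (21) the exponential of this sum is a supermartingale. The supremum $V_T$ of the sum thus satisfies

$$\mathbb P(V_T>y)\le e^{-y}. \tag{22}$$

Let $\zeta_i$ be the variable $\zeta$ of the $i$th block. The function $\phi$ is Lipschitz and $W(\phi\circ h_n)$ is bounded. By (18), $\Phi$ therefore increases by at most $C_1(\zeta_i+1)$ over that block, with $C_1$ independent of $T$. Letting $n\to\infty$, we obtain for every $T$

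$$\lambda m_A\le\Phi(h_0)+V_T+C_1\sum_i(\zeta_i+1). \tag{23}$$

Fix $\varepsilon>0$ and set $K=(1+1/c_0)/\varepsilon$. For a constant $B\ge1$ and $y\ge B\sqrt T$, apply (19) with $k=\lceil(K+1)y\rceil$. If $B$ is large enough, independently of $T$, then $\|\zeta_i\|_k\le y/e$, and so $\mathbb P(\zeta_i>y)\le e^{-(K+1)y}$. Enlarging $B$ if necessary, we have, conditionally on the steps before $\tau_i$,

$$\big\langle\exp\big(K\zeta_i\mathbf 1\{\zeta_i>B\sqrt T\}\big)\big\rangle\le1+(K+1)e^{-B}\le e^{\delta^2}. \tag{24}$$

We now sort the blocks into three classes.

A block is *fast* if $\zeta_i>B\sqrt T$. Let $L_T$ be the sum of $\zeta_i$ over fast blocks. Successive conditioning in (24), together with the bound on the number of blocks, gives $\langle e^{KL_T-\mathcal G}\rangle\le1$. Hence

$$\mathbb P(L_T>\varepsilon y,\ \mathcal G\le y/c_0)\le e^{-y}. \tag{25}$$

A block that is not fast is *cancelling* if $|g|_1$ decreases by more than $\delta/4$ over it. There are at most $8/\delta$ such blocks.

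The remaining blocks are *slow*, and we denote their number by $N_T$. At the start of a slow block, choose $j$ with $|g_j|>\delta$. Then $Z_T(j)\le B\sqrt T/\delta$. At each time of the block, the walker started at $j$ therefore lies with probability at least $1/2$ in an interval $I$ of at most $5B\sqrt T/\delta$ sites.

It follows that the measure $|g|$, transported by the walk from the start of the block, gives $I$ a weight of at least $\delta/2$. This transported measure dominates the absolute value of the actual gradient, and their total weights differ by at most $\delta/4$. So the actual gradient satisfies $\sum_I|g|\ge\delta/4$. By the Cauchy–Schwarz inequality,

$$\mathcal E(h_n)\ge\eta/\sqrt T\quad\text{throughout a slow block},\qquad \eta=\frac{\delta^3}{80B}.$$

Thus $TN_T$ is at most the number of times at which $\mathcal E(h_n)\ge\eta/\sqrt T$. Summing over the block lengths $T=4^k$ gives

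$$\sum_{k\ge1}2^kN_{4^k}\le\sum_n\sum_{k\ge1}2^{-k}\,\mathbf 1\{2^{-k}\le\mathcal E(h_n)/\eta\}\le\frac{2\mathcal G}\eta. \tag{26}$$

Fix an integer $k_*\ge4B/(\eta c_0\varepsilon)$. By (26), in every realization at least one length $T\in\{4,4^2,\dots,4^{k_*}\}$ satisfies $\sqrt T\,N_T\le2\mathcal G/(\eta k_*)$. For that length,

$$\sum_i(\zeta_i+1)\le2L_T+2B\sqrt T\,(N_T+8/\delta)\le2L_T+\varepsilon c_0\mathcal G+16B\,2^{k_*}/\delta.$$

By (13), (22) and (25), outside an event of probability at most $(C+2k_*)e^{-y}$ we have $\mathcal G\le y/c_0$, and $V_T\le y$ and $L_T\le\varepsilon y$ for all $k_*$ lengths. Inequality (23) then gives

$$\lambda m_A\le(1+3C_1\varepsilon)\,y+C_\varepsilon,$$

with $C_\varepsilon$ independent of $y$. Hence

$$\limsup_{x\to\infty}\frac1x\log\mathbb P(m_A>x)\le-\frac{\lambda}{1+3C_1\varepsilon}.$$

The constant $C_1$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ and then $\lambda\to1/\chi$ proves the upper bound in (5).

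## 9. Lower bound on the stationary tail

It suffices to treat a single cell. We bias the eddies so that the mean mass follows the heat equation backward in time. Changes of measure of this kind are standard in hydrodynamic large deviations [14]. Since (1) is linear, two moments of the mass will be enough.

Fix $T$, and let $\Pi=P_0\cdots P_{T-1}$. The mean displacement $w_j=\sum_r r\,\Pi(j,j+r)$ is bounded and centered. Like the row $\Pi(j,\cdot)$, it depends only on the cells in $[j-T,j+T]$. Put $\Sigma_T=\sum_j\langle w_0w_j\rangle$.

On a large ring started from unit masses, $\sum_jw_j$ is the total displacement of mass, which equals $\sum_{t<T}\sum_j\tilde\mu_j(t)$. Equating variances and using (14) gives $\Sigma_T=2D\sum_{t<T}\chi_t$. Thus $\Sigma_T/T\to2D\chi$.

For $\ell>2T+2$ define

$$J_i=\sum_{j=i+T}^{i+\ell-T-1}w_j,\qquad \Sigma'=\Big(1-\frac{2T}\ell\Big)\Sigma_T,\qquad H=\frac{2DT\langle J_0^2\rangle}{\ell\,\Sigma'^2}.$$

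The variable $J_i$ depends only on the cells in $[i,i+\ell)$. Since $\langle J_0^2\rangle/\ell\to\Sigma_T$,

$$\lim_{T\to\infty}\lim_{\ell\to\infty}H=1/\chi. \tag{27}$$

We keep $T$ and $\ell$ fixed, with $\Sigma'>0$, and let $x\to\infty$. Constants may now depend on $T$ and $\ell$.

For a small summable function $\beta$, we reweight a stretch of $T$ steps by

$$\Lambda_\beta=\frac1\ell\sum_{k=0}^{\ell-1}\ \prod_{i\equiv k\ (\mathrm{mod}\ \ell)}\big(1+\beta(i)J_i\big). \tag{28}$$

The factors in each product are positive and independent, with mean one, so $\Lambda_\beta$ is a probability density. A row of $\Pi$ shares variables with at most two of these factors. Hence

$$\langle\Lambda_\beta\Pi(j,j+r)\rangle=K_0(r)+\sum_iK_1(r,i)\,\beta(j+i)+\sum_iK_2(r,i)\,\beta(j+i)\,\beta(j+i+\ell),$$

where

$$K_0(r)=\langle\Pi(0,r)\rangle,\qquad K_1(r,i)=\frac{\langle\Pi(0,r)J_i\rangle}\ell,\qquad K_2(r,i)=\frac{\langle\Pi(0,r)J_iJ_{i+\ell}\rangle}\ell.$$

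These kernels have finite support. The first is a symmetric probability distribution with variance $2DT$. The other two sum to zero over $r$, and $\sum_{r,i}rK_1(r,i)=\Sigma'$. By Taylor's formula, a smooth mean profile $\rho$ is mapped to

$$\rho+DT\rho''-\Sigma'(\rho\beta)'+\text{remainder}. \tag{29}$$

The remainder is bounded by products of derivatives of $\rho$ and $\beta$ of total order three, where each factor $\beta$ itself counts for one order. They are evaluated within a bounded distance of the cell considered.

We choose

$$\rho_s(y)=1+\frac{x}{\sqrt{4\pi Ds}}\,e^{-y^2/4Ds},\qquad \beta_s=\frac{2DT}{\Sigma'}\,\frac{\rho_s'}{\rho_s}.$$

Let $s_0\sim x^2/\log^4x$ and $s_1\sim x^2\log^2x$ be multiples of $T$. Starting in the steady state, we reweight successive stretches by $\Lambda_{\beta_s}$ for $s=s_1,s_1-T,\dots,s_0+T$. Let $\Lambda$ be the product of these densities and $\mathbb Q=\Lambda\mathbb P$. Under $\mathbb Q$ the stretches remain independent of each other and of the initial masses.

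Write $\tilde O$ for a bound up to a fixed power of $\log x$. In our range of $s$ we have $1\le\rho_s=\tilde O(1)$, and for each fixed $k\ge1$,

$$|\partial_y^k\rho_s|+|\partial_y^{k-1}\beta_s|=\tilde O\big(s^{-k/2}e^{-y^2/8Ds}\big). \tag{30}$$

In particular $\beta_s\to0$ uniformly. Since $\partial_s\rho_s=D\rho_s''$, the map (29) sends $\rho_s$ to $\rho_{s-T}$, up to errors whose absolute values sum over cells to $\tilde O(1/s)$. Later stretches act on mean profiles by stochastic matrices and cannot increase this sum. The accumulated error is therefore $\tilde O(1)$.

The initial mean profile is $1\ge(1-o(1))\rho_{s_1}$. Let $I$ be the set of cells with $|j|\le x/\log^{3/2}x$. Its length is much larger than $\sqrt{s_0}$, so the final mass in $I$ satisfies

$$\langle m_I\rangle_{\mathbb Q}\ge(1-o(1))\,x.$$

Mass moves by at most one cell per step, which gives $\langle m_I^2\rangle_{\mathbb Q}\le\pi_0(|I|+2s_1)^2\le x^5$. For fixed $\varepsilon\in(0,1/2)$ and large $x$, the Paley–Zygmund inequality yields

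$$\mathbb Q\big(m_I\ge(1-\varepsilon)x\big)\ge x^{-4}. \tag{31}$$

It remains to evaluate the cost of the bias. As $\beta\to0$,

$$\log\langle(1+\beta J_0)^{1+\varepsilon}\rangle=\tfrac12\varepsilon(1+\varepsilon)\langle J_0^2\rangle\,\beta^2\,(1+o(1)).$$

Apply convexity to the average over $k$ in (28), and then use the independence of the factors. By (30), the resulting sums over $i$ and $s$ can be replaced by integrals with a total error $\tilde O(1)$. This gives

$$\log\langle\Lambda^{1+\varepsilon}\rangle\le(1+o(1))\,\frac{\varepsilon(1+\varepsilon)\langle J_0^2\rangle}{2\ell T}\int_{s_0}^{s_1}\!\!\int\beta_s^2\,dy\,ds+\tilde O(1).$$

For the Gaussian profile we have

$$\frac d{ds}\int\log\rho_s\,dy=D\int\Big(\frac{\rho_s'}{\rho_s}\Big)^2dy,\qquad 0\le\int\log\rho_s\,dy\le x.$$

The double integral is thus at most $(2DT/\Sigma')^2x/D$, and

$$\log\langle\Lambda^{1+\varepsilon}\rangle\le\varepsilon(1+\varepsilon)Hx+o(x).$$

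Hölder's inequality gives $\mathbb P(E)\ge\mathbb Q(E)^{1+1/\varepsilon}\langle\Lambda^{1+\varepsilon}\rangle^{-1/\varepsilon}$ for any event $E$. With (31) we obtain, in the steady state,

$$\mathbb P\big(m_I\ge(1-\varepsilon)x\big)\ge\exp[-(1+\varepsilon)Hx-o(x)].$$

Finally we sweep $I$ into a single cell by (20), using later, independent time steps. This costs only $C|I|\log|I|=o(x)$. By stationarity and translation invariance,

$$\mathbb P\big(m_0>(1-2\varepsilon)x\big)\ge\exp[-(1+\varepsilon)Hx-o(x)].$$

Letting $\varepsilon\to0$ and using (27) gives the lower bound in (5), and completes its proof.

## 10. Conclusions

The stationary mass in the ejection model has an exponential right tail in every dimension. In one dimension the rate is exactly $1/\chi$, so the rarest concentrations in a single cell are governed by the two-point correlations alone. The sweeping mechanism of [3] gives the correct order of the cost when there is time to sweep but not to compress diffusively, as expressed by (9).

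Equation (5) also applies to the mass averaged over $L$ cells, whose decay rate is $L/\chi$. At small $\gamma$ this is proportional to $L/\gamma^2$. The far right tail in one dimension therefore does not follow the rescaling with $L/\log(1-\gamma/2)$ proposed in [3].

These asymptotic results do not conflict with the simulations of [3]. For $p=\gamma=1/2$, formula (6) gives $1/\chi\approx19.8$, so that $e^{-x/\chi}$ is far beyond the reach of direct sampling at $x=10$. Comparing the sweeping cost $\gamma^{-1}x\log x$ with $\gamma^{-2}x$ suggests a crossover at $\log x$ of order $1/\gamma$, but we have not proved this.

Two other questions remain open. For $d\ge2$, the bounds (7) fix the order of the decay rate at small $\gamma$, but not the existence or the value of the limit. Our proof of the left-tail exponent covers only $d=1$ and $\gamma<2/3$.

## References

[1] M. R. Maxey, *J. Fluid Mech.* **174** (1987) 441.

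[2] J. K. Eaton and J. R. Fessler, *Int. J. Multiphase Flow* **20** (1994) 169.

[3] J. Bec and R. Chétrite, Toward a phenomenological approach to the clustering of heavy particles in turbulent flows, *New J. Phys.* **9** (2007) 77; arXiv:nlin/0701033.

[4] G. Krstulovic, R. Bitane and J. Bec, Mass fluctuations and diffusion in time-dependent random environments, arXiv:1203.5951.

[5] S. N. Coppersmith, C.-h. Liu, S. Majumdar, O. Narayan and T. A. Witten, Model for force fluctuations in bead packs, *Phys. Rev. E* **53** (1996) 4673.

[6] G. Barraquand and I. Corwin, Random-walk in Beta-distributed random environment, arXiv:1503.04117.

[7] T. Thiery and P. Le Doussal, Exact solution for a random walk in a time-dependent 1D random environment: the point-to-point Beta polymer, arXiv:1605.07538.

[8] S. Chatterjee, P. Pradhan and P. K. Mohanty, Gammalike mass distributions and mass fluctuations in conserved-mass transport processes, arXiv:1306.5591.

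[9] A. Das, S. Chatterjee and P. Pradhan, Spatial correlations, additivity and fluctuations in conserved-mass transport processes, arXiv:1602.03345.

[10] L. Bertini, D. Gabrielli and J. L. Lebowitz, Large deviations for a stochastic model of heat flow, *J. Stat. Phys.* **121** (2005) 843.

[11] D. Heydecker, Pathological large deviations of the KMP process in dimension $d\ge2$, arXiv:2605.26652.

[12] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, Macroscopic fluctuation theory, *Rev. Mod. Phys.* **87** (2015) 593.

[13] F. Rassoul-Agha and T. Seppäläinen, An almost sure invariance principle for random walks in a space-time random environment, *Probab. Theory Relat. Fields* **133** (2005) 299.

[14] C. Kipnis, S. Olla and S. R. S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, *Comm. Pure Appl. Math.* **42** (1989) 115.
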